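\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\vv}{\mathbf v}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\meas}{meas}

\title{A dichotomy for large values in the divisor and circle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Write $d(n)$ for the divisor function and $r(n)$ for the number of integer solutions of $a^2+b^2=n$. The error terms in the divisor and circle problems are
$$
\Delta(x)=\sum_{n\le x}d(n)-x\log x-(2\gamma-1)x,\qquad P(x)=\sum_{n\le x}r(n)-\pi x .
$$
Their large values have always been better understood in one direction than in the other. To treat them together, let $(D,\kappa)$ stand for either of the pairs
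$$
\Big(\Delta,\ \tfrac34(2^{4/3}-1)\Big),\qquad \Big(-P,\ \tfrac34(2^{1/3}-1)\Big),
$$
and put
$$
S(M)=M^{\frac14}(\log M)^{\kappa},\qquad \Phi(x)=x^{\frac14}S(\log x)=(x\log x)^{\frac14}(\log_2x)^{\kappa}.
$$
We use $\log_j$ for the logarithm iterated $j$ times. As usual, $f=\Omega_+(g)$ means $\limsup f/g>0$. The symbols $\Omega_-$ and $\Omega$ make the same assertion about $-f$ and $|f|$, and $\Omega_\pm$ makes it about both $f$ and $-f$.

G.H. Hardy \cite{Har} proved in 1916 that $D(x)=\Omega_+((x\log x)^{1/4})$, with a further factor $\log_2x$ in the divisor problem. J.L. Hafner \cite{Haf} increased the powers of $\log_2 x$. K. Soundararajan \cite{So} then obtained
$$
D(x)=\Omega\big(\Phi(x)(\log_3x)^{-\frac58}\big).
$$
A. Sourmelidis \cite{Sou} and K. Mahatab \cite{Ma} replaced $\frac58$ by $\frac38$, and the strongest result so far, due to Y. Lamzouri \cite{La2}, is
\begin{equation}\label{lam}
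D(x)=\Omega_+(\Phi(x)).
\end{equation}
Sharpening a prediction in \cite{So}, Lamzouri \cite{La1,La2} has conjectured that
\begin{equation}\label{conj}
\max_{x\le X}|D(x)|\asymp\Phi(X).
\end{equation}
If so, the function $\Phi$ in \eqref{lam} cannot be enlarged. But \eqref{lam} leaves open the other sign, for which K. Corr\'adi and I. K\'atai \cite{CK} proved the far smaller bound
$$
D(x)=\Omega_-\Big(x^{\frac14}\exp\big(c(\log_2x)^{\frac14}(\log_3x)^{-\frac34}\big)\Big).
$$
It also leaves open where the large values occur. The proof of \eqref{lam} finds one somewhere in $[X,X^6]$, and so gives the lower bound in \eqref{conj} only along a sequence of values of $X$.

We strengthen \eqref{lam} to a statement that involves both signs and holds for every large $X$. Roughly, values of size $\Phi$ occur with both signs in every short interval, unless $D$ exceeds its conjectured maximal order on a large set.

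\begin{theorem}\label{t1}
There is an absolute constant $c>0$ with the following properties. Let $M$ be sufficiently large and $X\ge e^M$. Then the inequality
\begin{equation}\label{tail}
\meas\big\{x\in[Xe^{-M/2},X]:\ D(x)\ge K\,S(M)\,x^{\frac14}\big\}\ge Xe^{-M}
\end{equation}
holds with $K=c$. Moreover, for each $K\ge1$, either \eqref{tail} holds, or else for both choices of sign and every $Y$ with $X\le Y\le\exp(X^{1/10})$ we have
\begin{equation}\label{both}
\meas\big\{x\in[Y,Y+\sqrt{XY}]:\ \pm D(x)\ge cK^{-3}S(M)\,x^{\frac14}\big\}\ge e^{-M}\sqrt{XY}.
\end{equation}
\end{theorem}

The first assertion contains \eqref{lam}, on taking $M=\log X$. Up to the value of $c$, it is the lower bound for the frequency of large values predicted by the random model of \cite{La1}, in the whole range of $M$. The second assertion is the main one. For its consequences, put
$$
A(X)=\sup_{\sqrt X\le x\le X}\frac{D(x)}{\Phi(x)},\qquad
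B(X)=\min_{\pm}\ \sup_{X\le x\le2X}\frac{\pm D(x)}{\Phi(x)} .
$$

\begin{corollary}
{\rm(a)} For all large $X$ we have
$$
A(X)\gg1\qquad\text{and}\qquad A(X)^3B(X)\gg1 .
$$
In particular, either $D(x)=\Omega_\pm(\Phi(x))$, or $A(X)\to\infty$ as $X\to\infty$.

{\rm(b)} Suppose there are constants $C>0$ and $0<\eta<1$ such that, for all large $X$,
\begin{equation}\label{hyp}
\meas\{3\le x\le X:\ D(x)>C\Phi(x)\}\le X^{1-\eta}.
\end{equation}
Then for each $0<\epsilon\le\frac12$ and every large $Y$, the interval $[Y,Y+Y^{1/2+\epsilon}]$ contains points $x_+$ and $x_-$ with $\pm D(x_\pm)\gg_{C,\eta,\epsilon}\Phi(x_\pm)$.
\end{corollary}

Theorem \ref{t1} and part (a) are unconditional. They show that \eqref{lam} extends either to the opposite sign or to a larger order of magnitude. Part (b) shows that the upper bound in \eqref{conj} implies the lower bound, for every large $X$ and with both signs. The hypothesis \eqref{hyp} asks for much less than that upper bound, since it is one-sided and allows an exceptional set.

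The same dichotomy holds in the Piltz problem. Let $d_k(n)$ be the coefficients of $\zeta(s)^k$, and let $\Delta_k(x)$ be the difference between $\sum_{n\le x}d_k(n)$ and the residue of $\zeta(s)^kx^s/s$ at $s=1$. Put
$$
S_k(M)=M^{\frac{k-1}{2k}}(\log M)^{\frac{k+1}{2k}(k^{2k/(k+1)}-1)},\qquad \Phi_k(x)=x^{\frac{k-1}{2k}}S_k(\log x).
$$
Let $\sigma=1$ if $k\equiv2,3,4\pmod 8$, and $\sigma=-1$ if $k\equiv0,6,7\pmod8$. For these $k$, N. Karak and K. Mahatab \cite{KM} improved Theorem 2 of \cite{So} to $\sigma\Delta_k(x)=\Omega_+(\Phi_k(x))$. Define $A_k(X)$ and $B_k(X)$ as above, with $\sigma\Delta_k/\Phi_k$ in place of $D/\Phi$.

\begin{theorem}\label{t2}
Fix $k\ge3$ with $k\not\equiv1\pmod4$. For all large $X$ we have
$$
A_k(X)\gg1\qquad\text{and}\qquad A_k(X)^{k+1}B_k(X)^{k-1}\gg1 .
$$
\end{theorem}

Let us outline the argument for $\Delta$. Vorono\"\i's formula reduces the problem to sums
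$$
\sum d(n)n^{-\frac34}\cos(4\pi\sqrt n\,t-\pi/4).
$$
Dirichlet's theorem and the resonance method bring many of the numbers $2\sqrt n\,t$ close to integers. They need no information about linear relations among the $\sqrt n$, because such relations only help. To obtain the opposite sign, or to place $t$ in a prescribed interval, one must solve an inhomogeneous approximation problem. For this one wants about $\log X$ frequencies, with large coefficients, no signed sum of which is smaller than about $X^{-1/2}$. Taking norms guarantees this for an arbitrary set of such frequencies only when it has $O(\log_2X)$ elements.

We make the help given by relations quantitative. Take about $K^4\log X$ frequencies with large coefficients. If these contain no suitable subset of size about $\log X$, then they satisfy exponentially many approximate relations. Lemma \ref{key} shows that the sum is then often $K$ times larger than \eqref{lam} provides. If they do contain such a subset, a Riesz product moves the corresponding terms in either direction, in any interval that is not too short. It remains to prevent the other terms from cancelling the gain, and Lemma \ref{riesz} shows that for this the absence of relations of length $O(\log_2X)$ is enough.

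Several ingredients come from earlier work. The Gamma density, used to preserve positivity in the presence of the phase $\pi/4$, is Lamzouri's device \cite{La2}. Extracting an independent subset by counting relations goes back to the work of G. Pisier \cite{Pi} and J. Bourgain \cite{Bo} on Sidon sets. Riesz products and lower bounds for sums of square roots underlie \cite{CK}. The choice of frequencies is the one proposed in \cite{So} and carried out in \cite{La2}.

The result one would most like is the conclusion of part (b) of the Corollary with no hypothesis, and in particular $D(x)=\Omega_\pm(\Phi(x))$. We do not prove this, because we cannot exclude the alternative \eqref{tail} for a large fixed $K$ when $M\asymp\log X$.

\section{The key Lemmas}

Throughout this section
$$
F(t)=\sum_{n\le N}f(n)\cos(2\pi\lam_nt+\beta),\qquad W=\sum_{n\le N}f(n),
$$
where $f(n)\ge0$, $\lam_n>0$ and $|\beta|\le\pi/4$. We write $e(t)=e^{2\pi it}$. For a set of indices $\B$ and a vector $\vv\in\{-1,0,1\}^{\B}$, put $\lam(\vv)=\sum_{m\in\B}v_m\lam_m$, and let $|\vv|$ be the number of non-zero entries of $\vv$. We call $\B$ \emph{$\delta$-independent} if $|\lam(\vv)|>\delta$ for every such $\vv\ne0$. For $L>0$ let $\nu$ be the probability measure
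$$
d\nu(t)=\Gamma(\tfrac14)^{-1}L^{-\frac14}t^{-\frac34}e^{-t/L}\,dt\qquad(t>0).
$$

\begin{lemma}\label{key}
Let $h\ge1$ and $J\ge8h$ be integers. Let $\M$ be a set of $J$ indices with $f(m)\ge\xi>0$ for all $m\in\M$, and put $V=\xi J/100$. Then either
\begin{equation}\label{alt}
\nu\{t:\ F(t)>V\}\ge e^{-16h}\,V/W,
\end{equation}
or $\M$ has a $\delta$-independent subset with $h$ elements, where $\delta=(2\pi JL)^{-1}$. If $J=8h$ then \eqref{alt} always holds.
\end{lemma}

\begin{proof}
The function $\widehat\nu(\theta)=\int e(\theta t)\,d\nu(t)=(1-2\pi iL\theta)^{-1/4}$ has argument in $(-\pi/8,\pi/8)$. Since $\cos(3\pi/8)>\frac13$, we have
\begin{equation}\label{sector}
\re\widehat\nu(\theta)\ge0,\qquad \re\big(e^{i\beta}\widehat\nu(\theta)\big)\ge\tfrac13|\widehat\nu(\theta)|
\end{equation}
for all real $\theta$. Also $\re\widehat\nu(\theta)\ge\frac12$ for $|\theta|\le(2\pi L)^{-1}=J\delta$.

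Put $C(t)=\sum_{m\in\M}\cos(2\pi\lam_mt)$, and for $s\ge0$ put $Z(s)=\int e^{sC}d\nu$. Multiplying out the exponential series gives an absolutely convergent expansion $e^{sC(t)}=\sum_\theta a_\theta e(\theta t)$, with $a_\theta\ge0$ and $a_0\ge1$. By \eqref{sector} we have $Z(s)\ge1$, and for every $n$
$$
\int\cos(2\pi\lam_nt+\beta)e^{sC(t)}d\nu(t)\ge\frac13\sum_\theta a_\theta|\widehat\nu(\theta+\lam_n)|
\ge\frac13\Big|\int\cos(2\pi\lam_nt)e^{sC(t)}d\nu(t)\Big| .
$$
Multiply by $f(n)$, sum over $n$, and discard the terms with $n\notin\M$ on the right. This gives
\begin{equation}\label{lower}
\int Fe^{sC}d\nu\ge\frac\xi3Z'(s).
\end{equation}

Assume from now on that \eqref{alt} fails, and put $p=8h/J\le1$. For $0\le s\le2p$ we have $e^{sC}\le e^{16h}$, so that
$$
\int Fe^{sC}d\nu\le VZ(s)+We^{16h}\nu\{F>V\}\le2VZ(s).
$$
With \eqref{lower} this gives $Z'(s)\le0.06\,JZ(s)$. Since $Z(0)=1$, it follows that
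\begin{equation}\label{Z}
Z(2p)\le e^{0.96h}\le e^h .
\end{equation}

The Laurent series of $\exp(p(z+z^{-1}))$ has non-negative coefficients. Its constant term is at least $1+p^2$, and the coefficients of $z$ and $z^{-1}$ are at least $p$. If $J=8h$ then $p=1$, and the constant terms alone give $Z(2p)\ge2^{8h}$. This contradicts \eqref{Z}, which proves the last assertion of the Lemma.

In general, let $\mathcal R$ be the set of $\vv\in\{-1,0,1\}^{\M}$ with $|\lam(\vv)|\le J\delta$. Keeping in the expansion of $Z(2p)$ only the terms indexed by $\mathcal R$, we get
\begin{equation}\label{count}
\sum_{\vv\in\mathcal R}p^{|\vv|}\le2Z(2p)\le2e^h .
\end{equation}
Suppose that $\M$ has no $\delta$-independent subset with $h$ elements, and let $\mathcal A$ be any subset of $\M$. As long as at least $h$ elements of $\mathcal A$ remain, they carry a vector $\vv\neq0$ with $|\lam(\vv)|\le\delta$, and we delete its support. The process stops after at most $J$ steps. The vectors found have disjoint supports, so their sum lies in $\mathcal R$. Thus every $\mathcal A$ is the disjoint union of the support of a member of $\mathcal R$ (possibly $0$) and a set of fewer than $h$ elements. By \eqref{count},
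$$
(1+p)^J=\sum_{\mathcal A\subset\M}p^{|\mathcal A|}
\le\sum_{\vv\in\mathcal R}p^{|\vv|}\sum_{j<h}\frac{(pJ)^j}{j!}\le2e^h\cdot8^he^h<2\cdot60^h .
$$
But $(1+p)^J\ge2^{pJ}=256^h$, a contradiction.
\end{proof}

\begin{lemma}\label{riesz}
Let $\B$ be a $\delta$-independent set of indices and let $g\ge1$ be an integer. Suppose that
\begin{equation}\label{girth}
|\lam_n-\lam(\vv)|>\delta
\end{equation}
for all $n\le N$ and all $\vv\in\{-1,0,1\}^{\B}$ with $|\vv|\le g$, except when $n\in\B$ and $\vv$ is the unit vector at $n$. Let $0<\rho\le1$, put $V=\frac\rho8\sum_{m\in\B}f(m)$, and suppose that $V\ge\rho^gW>0$. Then for each sign, and each interval $I$ of length at least $2W/(\delta V)$,
$$
\meas\{t\in I:\ \pm F(t)\ge V\}\ge2^{-|\B|}\frac{V}{\delta W}.
$$
\end{lemma}

\begin{proof}
Let
$$
w(u)=\frac{3\delta}4\Big(\frac{\sin(\pi\delta u/2)}{\pi\delta u/2}\Big)^4 .
$$
Then $\int w=1$ and $\int u^2w(u)\,du=3/(\pi\delta)^2\le\delta^{-2}$. The Fourier transforms of $w(u)$ and $u^2w(u)$ vanish outside $[-\delta,\delta]$, and $\widehat w$ is even and non-negative. Let $t_0$ be the midpoint of $I$, and define
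$$
d\mu(t)=w(t-t_0)\prod_{m\in\B}\big(1\pm\rho\cos(2\pi\lam_mt+\beta)\big)\,dt .
$$
When the product is expanded, every term other than $1$ has frequency exceeding $\delta$ in absolute value. Hence $\mu$ is a probability measure, and $\int(t-t_0)^2d\mu\le\delta^{-2}$. By Chebyshev's inequality,
\begin{equation}\label{outside}
\mu(\mathbb R\setminus I)\le(V/W)^2\le V/W .
\end{equation}

Expanding the product again, we find that
$$
\int e^{i\beta}e(\lam_nt)\,d\mu(t)=\sum_{\vv}\Big(\!\pm\frac\rho2\Big)^{|\vv|}e^{i\beta(1-\sum_m v_m)}\,
e\big((\lam_n-\lam(\vv))t_0\big)\,\widehat w\big(\lam_n-\lam(\vv)\big).
$$
By \eqref{girth}, the terms with $|\vv|\le g$ contribute $\pm\rho/2$ if $n\in\B$, and nothing otherwise. The other terms contribute, in absolute value, at most
$$
\rho^g\sum_{\vv}2^{-|\vv|}\widehat w\big(\lam_n-\lam(\vv)\big)
=\rho^g\int e(\lam_nt)\,w(t)\prod_{m\in\B}(1+\cos2\pi\lam_mt)\,dt\le\rho^g,
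$$
because the weight in the last integral is again a probability density. Taking real parts and summing with the weights $f(n)$, we obtain
$$
\int\pm F\,d\mu\ge4V-\rho^gW\ge3V .
$$
Let $\G=\{t\in I:\pm F(t)\ge V\}$. By \eqref{outside} the integral is at most $2V+W\mu(\G)$, so $\mu(\G)\ge V/W$. The density of $\mu$ is at most $2^{|\B|}\delta$, and the Lemma follows.
\end{proof}

\section{Proof of Theorem 1}

We first select the frequencies. In \cite{La2} this is done using an asymptotic formula of R. Balasubramanian and K. Ramachandra \cite{BR}. We need square-free integers but only a lower bound, which has a short direct proof. As usual $\omega(n)$ counts the distinct prime factors of $n$.

\begin{lemma}\label{select}
Let $\mathcal P$ be the set of all primes and $\tau=1$, or the set of primes $\equiv1\pmod4$ and $\tau=\frac12$. Fix $z>1/\tau$. For every large integer $J$ there are $J$ square-free integers $n\le J^2$, with all prime factors in $\mathcal P$, such that
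$$
nz^{-\omega(n)}\ll J(\log J)^{1-\tau z}.
$$
\end{lemma}

\begin{proof}
Let $y$ be large. Give the weight $z^{\omega(m)}/m$ to each square-free $m$ composed of primes $p\in\mathcal P$ with $p\le y^{1/(12z)}$. The total weight is $\prod_p(1+z/p)\gg(\log y)^{\tau z}$. The weighted mean of $\log m$ is $\sum_p z\log p/(p+z)\le\frac16\log y$. So at least half of the weight lies on $m\le y^{1/3}$.

For each such $m$ consider the integers $n=mq$, where $q\in\mathcal P$ and $y^{1/2}<q\le yz^{\omega(m)}/m$. The upper limit is at least $y^{2/3}$, and it is $O(y)$ because $z^{\omega(m)}\ll m$. Hence there are $\gg yz^{\omega(m)}/(m\log y)$ choices of $q$. Altogether we obtain $\gg y(\log y)^{\tau z-1}$ distinct square-free integers $n\ll y^{4/3}$, each with $nz^{-\omega(n)}\le y$. Now take $y$ to be a large constant multiple of $J(\log J)^{1-\tau z}$.
\end{proof}

Let $M$ be large and $X\ge e^M$. Put
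\begin{equation}\label{par}
T=\sqrt X,\qquad L=Te^{-M/20},\qquad h=\lfloor M/1000\rfloor ,
\end{equation}
and let $J$ be an integer with $8h\le J\le M^6$, to be chosen. In the divisor problem put
$$
E(t)=\pi\sqrt2\,t^{-\frac12}D(t^2),\qquad a(n)=d(n),\qquad\lam_n=2\sqrt n,\qquad\beta=-\pi/4,
$$
and in the circle problem put
$$
E(t)=\pi\,t^{-\frac12}D(t^2),\qquad a(n)=r(n),\qquad\lam_n=\sqrt n,\qquad\beta=\pi/4 .
$$

We use two classical facts. The first is the truncated Vorono\"\i\ formula (see \cite[\S12.4]{Ti} and \cite[\S3]{So}): uniformly for $R^{1/3}\le t^2\le R$,
\begin{equation}\label{vor}
E(t)=\sum_{n\le R}\frac{a(n)}{n^{3/4}}\cos(2\pi\lam_nt+\beta)+O(t^{-\frac12}R^{\epsilon}).
\end{equation}
The second is that $\int_1^xD(y)^2dy=C_Dx^{3/2}+O(x\log^5x)$ for a constant $C_D$. This is due to K.-C. Tong \cite{To} for $\Delta$; for $P$ see K\'atai \cite{Ka}, whose error term is smaller. It implies that
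\begin{equation}\label{ms}
\int_U^{U+T}E(t)^2dt\ll T\qquad\text{if $U=1$ or $T\le U\le\exp(T^{1/5})$.}
\end{equation}

\medskip\noindent\emph{Smoothing.}
Put $H=4J$, $N=H^{10}$ and $\varphi(u)=H\max(0,1-H|u|)$. Define $F$ as in \S2, with
$$
f(n)=\frac{a(n)}{n^{3/4}}\Big(\frac{\sin(\pi\lam_n/H)}{\pi\lam_n/H}\Big)^2 .
$$
Then $f(n)\ll n^{-3/4+\epsilon}\min(1,H^2/n)$. Hence $W\ll H$, so that $W\le M^7$, and $\sum_{n>N}f(n)\ll H^{-5}$. Applying \eqref{vor} with $R=t^3$, we get
\begin{equation}\label{smooth}
\int E(t+u)\varphi(u)\,du=F(t)+O(M^{-5})\qquad(t\ge e^{M/4}).
\end{equation}
Let $\M$ be the set given by Lemma \ref{select} with $z=2^{4/3}$, where $\tau=1$ in the divisor problem and $\tau=\frac12$ in the circle problem. Thus $\kappa=\frac34(\tau z-1)$. For $m\in\M$ we have $a(m)\ge2^{\omega(m)}$ and $\lam_m\le H/2$, so that $f(m)\ge\frac13(mz^{-\omega(m)})^{-3/4}$. In Lemma \ref{key} we may therefore take
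\begin{equation}\label{xi}
\xi=c_1S(J)/J,
\end{equation}
with an absolute constant $c_1>0$.

\medskip\noindent\emph{Passing from $F$ to $E$.}
Let $U$ be as in \eqref{ms}, and let $V\ge M^{-4}$. Suppose that $\pm F\ge V$ on a set $\G\subset[U+1,U+T-1]\cap[e^{M/4},\infty)$ with $\meas\G\ge Te^{-M/4}$. Let $\G'$ be the set of $t$ within distance $1$ of $\G$ at which $\pm E(t)\ge V/2$. We claim that
\begin{equation}\label{transfer}
\meas\G'\ge Te^{-3M/5}.
\end{equation}
Indeed, the function $\psi=1_{\G}*\varphi$ satisfies $0\le\psi\le1$ and $\int\psi=\meas\G$. By \eqref{smooth},
$$
\tfrac34V\meas\G\le\int\pm E\psi\le\tfrac12V\meas\G+\int_{\G'}|E| .
$$
Cauchy's inequality and \eqref{ms} give $\meas\G'\gg(V\meas\G)^2/T\ge M^{-8}Te^{-M/2}$, which proves \eqref{transfer}.

\medskip\noindent\emph{The first alternative.}
Suppose that \eqref{alt} holds, with $V=c_1S(J)/100$. Its right side is at least $2e^{-M/50}$. The complement of $[Te^{-M/5},T/2]$ has $\nu$-measure $O(e^{-3M/80})$, and on this interval the density of $\nu$ is at most $e^{M/5}/T$. Hence
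\begin{equation}\label{first}
\meas\{t\in[Te^{-M/5},T/2]:\ F(t)>V\}\ge Te^{-M/5-M/50}\ge Te^{-M/4}.
\end{equation}
Since $T\ge e^{M/2}$, we may apply \eqref{transfer} with $U=1$. The resulting set $\G'$ lies in $[\frac12Te^{-M/5},T]$. Its image under $x=t^2$ lies in $[Xe^{-M/2},X]$ and has measure at least $Xe^{-4M/5}$. So, for an absolute constant $c_2>0$,
\begin{equation}\label{firstD}
\meas\{x\in[Xe^{-M/2},X]:\ D(x)\ge c_2S(J)x^{\frac14}\}\ge Xe^{-M}.
\end{equation}

By Lemma \ref{key}, this always holds for $J=8h$. That proves the first assertion of the Theorem.

For the second assertion, suppose first that $1\le K\le M$. Take $J=\lceil C_1K^4M\rceil$, where $C_1=\max(1,c_2^{-4})$. Then $8h\le J\le M^6$ and $c_2S(J)\ge KS(M)$. If \eqref{alt} holds, then \eqref{firstD} gives \eqref{tail}.

\medskip\noindent\emph{The second alternative.}
If \eqref{alt} fails for this $J$, Lemma \ref{key} gives a $\delta$-independent set $\B\subset\M$ with $h$ elements, where $\delta=(2\pi JL)^{-1}\le e^{-9M/20}$. We apply Lemma \ref{riesz} with
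$$
g=\lfloor\tfrac12\log M\rfloor,\qquad\rho=e^{-30}.
$$

To verify \eqref{girth}, consider $\theta=\sqrt n-\sum_{m\in\B}v_m\sqrt m$, where $n\le N$ and $|\vv|\le g$. The members of $\B$ are square-free, and the square roots of distinct square-free integers are linearly independent over $\mathbb Q$ (A.S. Besicovitch \cite{Be}). So $\theta=0$ only in the case excepted in Lemma \ref{riesz}. Otherwise $\theta$ is a non-zero algebraic integer of degree at most $2^{g+1}\le2M^{0.35}$, whose conjugates have absolute value at most $(g+1)\sqrt N=M^{O(1)}$. Its norm is a non-zero integer, and therefore
\begin{equation}\label{norm}
|\theta|\ge\exp(-\sqrt M)>\delta .
\end{equation}
This gives \eqref{girth}.

By \eqref{xi}, the quantity $V$ of Lemma \ref{riesz} satisfies
$$
V\ge\frac{\rho h\xi}8\gg MJ^{-\frac34}(\log J)^\kappa\gg K^{-3}S(M).
$$
In particular $V\ge M^{-4}$, whereas $\rho^gW\ll M^{-8}$. Also $2W/(\delta V)\le M^{18}L\le T/4$.

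Now let $X\le Y\le\exp(X^{1/10})$, and put $U=\sqrt Y$ and $I=[U+1,U+1+T/4]$. For each sign, Lemma \ref{riesz} shows that $\pm F\ge V$ on a subset of $I$ of measure at least $2^{-h}M^{-11}L\ge Te^{-M/4}$. By \eqref{transfer}, we have $\pm E\ge V/2$ on a subset of $[U,U+T/3]$ of measure at least $Te^{-3M/5}$. The map $x=t^2$ takes this interval into $[Y,Y+\sqrt{XY}]$ and multiplies measures by at least $2\sqrt Y$. This proves \eqref{both}.

Finally let $K>M$. We repeat the application of Lemma \ref{riesz} with $J=8h$ and $\B=\{1\}$, a set which is plainly $\delta$-independent. Now $V=\rho f(1)/8\gg1\ge K^{-3}S(M)$, and the rest of the argument is unchanged. So \eqref{both} holds in this case too, and Theorem \ref{t1} is proved. \qed

\begin{proof}[Proof of the Corollary]
For (a), take $M=\log X$. Then $\Phi(x)\le x^{1/4}S(M)$ on $[\sqrt X,X]$, and $\Phi(x)\asymp x^{1/4}S(M)$ on $[X,2X]$. The first assertion of Theorem \ref{t1} gives $A(X)\ge c$. With $K=A(X)+1$ the set in \eqref{tail} is empty. So \eqref{both} holds, and the case $Y=X$ gives $B(X)\gg K^{-3}\gg A(X)^{-3}$. If $A(X)$ does not tend to infinity, then $B(X)\gg1$ on an unbounded sequence, and $D=\Omega_\pm(\Phi)$.

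For (b), take $X=Y^{2\epsilon}$ and $M=\frac\eta2\log X$. Choose $K\ge1$, depending only on $C$ and $\eta$, so that $KS(M)>CS(\log X)$ for all large $X$. Then \eqref{tail} contradicts \eqref{hyp}. Hence \eqref{both} holds, and $S(M)\gg_{\eta,\epsilon}S(\log Y)$.
\end{proof}

\section{Proof of Theorem 2}

In this section implied constants may depend on $k$, and $\alpha=\frac{k+1}{2k}$. In place of \eqref{vor} we use the following formula of Soundararajan.

\begin{proposition}[{\cite[Proposition 4]{So}}]\label{piltz}
For real $t\ge2$ and $Q\ge2$,
\begin{multline*}
\frac{Q^{1/k}}{\sqrt\pi}\int_{-\infty}^\infty\Delta_k(t^ke^{u/t})e^{-u^2Q^{2/k}}du\\
=\frac{t^{\frac{k-1}2}}{\pi\sqrt k}\sum_{n=1}^\infty\frac{d_k(n)}{n^{\alpha}}e^{-\pi^2(n/Q)^{2/k}}
\cos\Big(2\pi kn^{\frac1k}t+\frac{k-3}4\pi\Big)+O\big(t^{\frac k2-\frac35}Q^{\frac12+\epsilon}\big).
\end{multline*}
\end{proposition}

Put $T=X^{1/k}$ and $M=\log T$, and define $L$ and $h$ in terms of $T$ and $M$ as in \eqref{par}. Let $8h\le J\le M^6$, $Q=J^2$ and $N=Q^2$. Define $F$ as in \S2, with
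$$
f(n)=d_k(n)n^{-\alpha}e^{-\pi^2(n/Q)^{2/k}},\qquad\lam_n=kn^{1/k},\qquad e^{i\beta}=\sigma e^{i(k-3)\pi/4}.
$$
By the definition of $\sigma$ we may take $|\beta|\le\pi/4$. Since $\alpha>\frac12$ we have $W\ll Q^{1/2}$, so again $W\le M^7$. Also $\sum_{n>N}f(n)\ll M^{-5}$.

Let $\sqrt T\le t\le2T$. As $\Delta_k(y)\ll1+y^2$, the range $|u|>\sqrt t$ contributes $O(t^{2k}e^{-t/2})$ to the left side of Proposition \ref{piltz}. The Gaussian weight there is positive, with total mass $1$. Consequently, if $\pm F(t)\ge V\ge M^{-4}$, then there is a point $x$ with
\begin{equation}\label{point}
x=t^k\big(1+O(t^{-\frac12})\big)\qquad\text{and}\qquad\pm\sigma\Delta_k(x)\gg Vx^{\frac{k-1}{2k}} .
\end{equation}

Let $\M$ be the set given by Lemma \ref{select} with $\tau=1$ and $z=k^{1/\alpha}$. For $m\in\M$ we have $m\le Q$ and $d_k(m)=k^{\omega(m)}$, so that $f(m)\gg(mz^{-\omega(m)})^{-\alpha}$. Thus we may take $\xi\asymp S_k(J)/J$ in Lemma \ref{key}.

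If \eqref{alt} holds, then \eqref{first} follows exactly as before, with $V\asymp S_k(J)$. By \eqref{point} there is then an $x\in[\sqrt X,X]$ with $\sigma\Delta_k(x)\gg S_k(J)x^{(k-1)/(2k)}$. Hence, for a constant $c_3>0$,
\begin{equation}\label{Ak}
A_k(X)\ge c_3S_k(J)/S_k(M).
\end{equation}
The choice $J=8h$ gives $A_k(X)\gg1$.

Put $K=A_k(X)+1$, and suppose first that $K\le M$. Take $J=\lceil C_2K^{2k/(k-1)}M\rceil$, with the constant $C_2\ge1$ so large that the right side of \eqref{Ak} is at least $K$. Then \eqref{alt} must fail. So $\M$ has a $\delta$-independent subset $\B$ with $h$ elements, where $\delta=(2\pi JL)^{-1}$. We apply Lemma \ref{riesz} with
$$
g=\Big\lfloor\frac{\log M}{3\log k}\Big\rfloor,\qquad\rho=k^{-45},\qquad I=\big[(5X/4)^{1/k},(7X/4)^{1/k}\big].
$$
By \cite{Be}, the $k$-th roots of distinct $k$-th power free integers are linearly independent over $\mathbb Q$. So, apart from the excepted case, $n^{1/k}-\sum_m v_mm^{1/k}$ is a non-zero algebraic integer. For $n\le N$ and $|\vv|\le g$, its degree is at most $k^{g+1}\le kM^{1/3}$ and its conjugates have absolute value at most $M^{O(1)}$. It therefore satisfies \eqref{norm}, and \eqref{girth} holds. Further,
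$$
V\gg h\xi\gg K^{-\frac{k+1}{k-1}}S_k(M)\ge M^{-2},
$$
while $\rho^gW\ll M^{-8}$ and $2W/(\delta V)=o(T)$. Lemma \ref{riesz} and \eqref{point} now give, for each sign, a point $x\in[X,2X]$ with $\pm\Delta_k(x)\gg K^{-(k+1)/(k-1)}\Phi_k(x)$.

If $K>M$, we take instead $J=8h$ and $\B=\{1\}$. Then $V\gg1\ge K^{-1}S_k(M)$, and the same conclusion follows. In both cases
$$
B_k(X)\gg K^{-\frac{k+1}{k-1}}\gg A_k(X)^{-\frac{k+1}{k-1}},
$$
which completes the proof of Theorem \ref{t2}. \qed

\end{document}
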